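\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\vv}[1]{{\boldsymbol{#1}}}
\newcommand{\mm}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\xx}{\vv x}
\newcommand{\yy}{\vv y}
\newcommand{\ww}{\vv w}
\newcommand{\kk}{\kappa}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\WRz}{WR\textsubscript{0}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\poly}{poly}
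\DeclareMathOperator{\rank}{rank}

\title{An algorithm for finding weakly reversible realizations of minimum deficiency for polynomial dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial dynamical system can be generated by many reaction networks, and the weakly reversible ones of small deficiency are the most informative about its dynamics. Algorithms that find such a realization are known for deficiency zero and one; in general, the problem has been treated by mixed-integer programming. We give an algorithm for every deficiency. It finds a weakly reversible realization of the least possible deficiency $\delta^*$ in time $26^{\delta^*}$ times a polynomial in the input size. The problem is NP-hard, both for quadratic systems and for systems in two variables, and under the Exponential Time Hypothesis the factor $26^{\delta^*}$ cannot be replaced by $2^{o(\delta^*)}$. We also bound the number of optimal partitions into connected components by a function of $\delta^*$ alone, and we find weakly reversible realizations satisfying the Deficiency One Theorem in polynomial time, whatever their deficiency.
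\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider differential equations on the positive orthant whose right-hand sides are polynomials. Once like terms are collected, such a \emph{polynomial dynamical system} reads
\begin{equation}\label{eq:sys}
    \frac{d\xx}{dt} = \sum_{i=1}^m \xx^{\yy_i}\ww_i ,
\end{equation}
where the exponents $\yy_i\in\zz_{\geq}^n$ are distinct and the vectors $\ww_i\in\rr^n$ are non-zero. Mass-action models in chemistry and biology have this form. The equations do not determine the reaction network behind them~\cite{CP}, so one is free to look for a network, called a \emph{realization}, whose structure says as much as possible about the solutions.

Two features of a network are especially useful: weak reversibility and small deficiency. A weakly reversible network of deficiency zero (\WRz) is complex-balanced for all rate constants, so each invariant polyhedron contains exactly one positive steady state, and that state is locally asymptotically stable~\cite{Feinberg72,Horn,HJ}. More generally, the deficiency of a weakly reversible network counts the conditions that complex balancing imposes on its rate constants. We write $\delta^*$ for the least deficiency of a weakly reversible realization of \eqref{eq:sys}, with $\delta^*=\infty$ if there is none.

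Craciun, Jin and Yu~\cite{CJY} gave an algorithm that decides whether $\delta^*=0$ and, if so, returns the \WRz\ realization, which is unique~\cite{CJYunique}. Craciun, Deshpande and Jin treated deficiency one~\cite{CDJone}, where uniqueness fails~\cite{Deshpande}, and realizations with a single connected component~\cite{CDJsingle}. The algorithms for deficiency zero and one both rest on the extreme rays of the cone of non-negative linear relations among the $\ww_i$. The deficiency zero algorithm was extended to networks with unspecified rate constants in~\cite{BCDP}. Whether any weakly reversible realization exists can be decided in polynomial time~\cite{RSHP,SHT}. For the general minimization problem, Johnston, Siegel and Szederk\'enyi~\cite{JSS} formulated a mixed-integer linear program, and Johnston~\cite{Johnston} did the same for the hypotheses of the Deficiency One Theorem. To our knowledge, the complexity of computing $\delta^*$ has not been determined, and no polynomial-time test for $\delta^*\le 2$ has been given.

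In this paper we solve the problem for every deficiency. \autoref{thm:main} finds a realization of deficiency $\delta^*$ in time $26^{\delta^*}\poly(L)$, where $L$ is the input size and the polynomial does not depend on $\delta^*$. \autoref{thm:hard} shows that the problem is NP-hard, and that exponential growth in $\delta^*$ is necessary under the Exponential Time Hypothesis. We do not determine the best base of the exponential. Uniqueness at deficiency zero also extends: by \autoref{thm:count}, the optimal realizations induce at most $(87\delta^*)^{\delta^*}$ partitions into connected components, and they can induce $(\delta^*+1)!$.

The algorithm does not compute extreme rays. It starts from the observation that all but at most $\delta^*$ components of an optimal realization are supports of vectors in the basis of relations produced by Gaussian elimination. The exceptions are located by a bounded search tree, a standard device of parameterized complexity~\cite{Cygan}, together with a projection argument. An analogous parameter for graphs, the cyclomatic number minus the maximum number of edge-disjoint cycles, was studied in~\cite{HRRR}.

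\autoref{sec:bg} fixes terminology and recasts the problem as one about partitions of the monomials. The algorithm is in \autoref{sec:alg}, the count of optimal partitions in \autoref{sec:count}, and the lower bounds in \autoref{sec:hard}. We treat the Deficiency One Theorem in \autoref{sec:indep}, and unspecified coefficients and linear conjugacy in \autoref{sec:ext}.

\section{Background}
\label{sec:bg}

We write $[m]=\{1,\ldots,m\}$ and $\xx^{\yy}=x_1^{y_1}\cdots x_n^{y_n}$. The matrices $\mm Y_s$ and $\mm W$ have columns $\yy_i$ and $\ww_i$ respectively. In statements about running time, $\mm W$ is rational and $L$ is the bit length of $(\mm Y_s,\mm W)$. We use freely that linear equations and linear programs over the rationals can be solved in polynomial time~\cite{Schrijver}.

\subsection{Euclidean embedded graphs and realizations}

\begin{defn}
A \df{weighted E-graph} $(V,E,\vv\kk)$ is a directed graph on a finite set $V\subset\rr_{\ge}^n$, without loops or isolated vertices, with a positive weight on each edge. Non-edges have weight zero. The \df{net direction vector} at $\yy\in V$ is $\sum_{\yy'}\kk_{\yy\yy'}(\yy'-\yy)$. The graph is a \df{realization} of \eqref{eq:sys} if each $\yy_i$ is a vertex with net direction vector $\ww_i$, and all other vertices have net direction vector zero.
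\end{defn}

Equivalently, the mass-action system of the graph is \eqref{eq:sys}. The graph is \df{weakly reversible} if its connected components $V_1,\ldots,V_\ell$ are strongly connected. Let $S_p$ be the span of the differences of vertices in $V_p$, and let $S=S_1+\cdots+S_\ell$. The \df{deficiency} of the graph and that of its $p$th component are
\[
    \delta=|V|-\ell-\dim S, \qquad \delta_p=|V_p|-1-\dim S_p .
\]
The components are \df{independent} if the sum of the $S_p$ is direct, that is, if $\delta=\sum_p\delta_p$.

The next two lemmas are known; see for instance~\cite{CDJsingle,FH} for the first and~\cite{CJYeff} for the second. We state them for points that need not be distinct, because we will apply the second one after a projection.

\begin{lem}\label{lem:strong}
Consider a strongly connected directed graph on a finite set $P$, with positive weights $\kk_{ij}$ on its edges and points $\vv z_i\in\rr^n$ at its vertices. Put $\vv v_i=\sum_j\kk_{ij}(\vv z_j-\vv z_i)$. Then $\Span\{\vv v_i\}=\Span\{\vv z_j-\vv z_i\}$. Moreover, there are $a_i>0$ with $\sum_j a_i\kk_{ij}=\sum_j a_j\kk_{ji}$ for all $i$, and $\sum_i a_i\vv v_i=\vv 0$.
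\end{lem}
\begin{proof}
Let $\vv u$ be orthogonal to every $\vv v_i$. If $i$ maximizes $\vv u\cdot\vv z_i$, then $\vv u\cdot\vv v_i=0$ forces all out-neighbours of $i$ to be maximizers. Hence $\vv u\cdot\vv z_i$ is constant, and the spans agree. For $(a_i)$ take the stationary distribution of the irreducible Markov chain with rates $\kk_{ij}$. The coefficient of each $\vv z_j$ in $\sum_i a_i\vv v_i$ then vanishes.
\end{proof}

\begin{lem}\label{lem:elim}
In the setting of Lemma~\ref{lem:strong}, suppose $|P|\ge2$ and $\vv v_h=\vv 0$. Then there is a strongly connected weighted graph on $P\setminus\{h\}$ that has the same vectors $\vv v_i$, $i\neq h$.
\end{lem}
\begin{proof}
Let $\sigma=\sum_j\kk_{hj}>0$, and put $\kk'_{ij}=\kk_{ij}+\kk_{ih}\kk_{hj}/\sigma$ for distinct $i,j\ne h$. Since $\vv v_h=\vv 0$, we have $\vv z_h-\vv z_i=\sum_j(\kk_{hj}/\sigma)(\vv z_j-\vv z_i)$, so $\vv v_i$ is unchanged. Each path $i\to h\to j$ with $i\ne j$ becomes an edge, so strong connectivity is kept.
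\end{proof}

\subsection{The kernel of \texorpdfstring{$\mm W$}{W}}

For $U\subseteq[m]$ define
\begin{gather*}
    S(U)=\Span\{\yy_j-\yy_i : i,j\in U\},\qquad T(U)=\Span\{\ww_i : i\in U\},\\
    K(U)=\{\vv c\in\ker\mm W : \supp\vv c\subseteq U\},\qquad \nu(U)=\dim K(U)=|U|-\dim T(U),
\end{gather*}
and let $d=\nu([m])=m-\rank\mm W$. For disjoint $A$ and $B$,
\begin{equation}\label{eq:nullity}
    \nu(A\cup B)=\nu(A)+\nu(B)+\dim\big(T(A)\cap T(B)\big).
\end{equation}
In particular, $K(A\cup B)=K(A)\oplus K(B)$ if and only if $T(A)\cap T(B)=\{\vv 0\}$.

We borrow some terms from matroid theory~\cite{Oxley}. Let $\core(U)$ be the union of the supports of the vectors in $K(U)$, so that $K(\core U)=K(U)$. A set $U$ is \df{cyclic} if $\core(U)=U$. The empty set is cyclic, and unions of cyclic sets are cyclic. A \df{cobasis} of $Z\subseteq[m]$ is a set $M\subseteq Z$ such that the $\ww_i$ with $i\in Z\setminus M$ form a basis of $T(Z)$. Restriction to $M$ is then an isomorphism $K(Z)\to\rr^M$. Hence $|M|=\nu(Z)$, and every non-empty cyclic subset of $Z$ meets $M$.

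Fix a cobasis $N$ of $[m]$ for the rest of the paper. For $e\in N$, let $\vv c_e\in\ker\mm W$ be the vector that equals $1$ at $e$ and $0$ elsewhere on $N$. Its support $C_e$ is the \df{fundamental circuit} of $e$. The $\vv c_e$ form a basis of $\ker\mm W$, and $K(C_e)=\rr\vv c_e$. A cyclic set that meets $N$ exactly in $e$ equals $C_e$.

\subsection{Admissible partitions}

\begin{defn}
A non-empty set $U\subseteq[m]$ is \df{admissible} if there is a strongly connected weighted E-graph on $\{\yy_i:i\in U\}$ whose net direction vectors are the $\ww_i$, $i\in U$. A partition of $[m]$ is \df{admissible} if all its blocks are. It is \df{optimal} if no admissible partition has more blocks.
\end{defn}

By Lemma~\ref{lem:strong}, an admissible set $U$ is the support of a non-negative vector in $\ker\mm W$, so it is cyclic, and it satisfies $S(U)=T(U)$. The following reformulation combines observations from~\cite{CJYeff,JSS}.

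\begin{lem}\label{lem:partition}
Every admissible partition comes from a weakly reversible realization on $\{\yy_1,\ldots,\yy_m\}$. Conversely, if a weakly reversible realization has components $V_1,\ldots,V_\ell$, then the sets $P_p=\{i:\yy_i\in V_p\}$ form an admissible partition, $S_p=T(P_p)$, and
\[
    \delta=d-\ell+(|V|-m),\qquad \delta_p=\nu(P_p)-1+(|V_p|-|P_p|).
\]
Consequently $\delta^*=d-|\mc P|$ for any optimal partition $\mc P$.
\end{lem}
\begin{proof}
For the first claim take the union of the graphs on the blocks. For the converse, Lemma~\ref{lem:strong} gives $S_p=T(P_p)$. Since $V_p$ has at least two points, $P_p$ is non-empty. Removing the other vertices of $V_p$ by Lemma~\ref{lem:elim} shows that $P_p$ is admissible. The formulas follow from $\dim S=m-d$ and $\dim S_p=|P_p|-\nu(P_p)$.
\end{proof}

Parts (i) and (ii) of the next lemma are also known~\cite{CDJsingle,RSHP}.

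\begin{lem}\label{lem:LP}
\begin{enumerate}
\item In polynomial time one can test whether a set is admissible and, if so, find a graph on it.
\item In polynomial time one can test whether $\delta^*<\infty$.
\item The union of two intersecting admissible sets is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The non-negative weights on $U$ with net direction vectors $\ww_i$ form a polyhedron. If it is empty, $U$ is not admissible. Otherwise, for each pair $(i,j)$ find a point of it with $\kk_{ij}>0$ if there is one. The average of these points uses every edge that any point uses, so $U$ is admissible exactly when its graph is strongly connected.

(ii) Look for $\phi_{ij}\ge0$ and $a_i\ge1$ with $\sum_j\phi_{ij}=\sum_j\phi_{ji}$ and $\sum_j\phi_{ij}(\yy_j-\yy_i)=a_i\ww_i$ for all $i$. If $\delta^*<\infty$, Lemmas~\ref{lem:partition} and~\ref{lem:strong} provide a solution with $\phi_{ij}=a_i\kk_{ij}$. Conversely, every edge in the support of a circulation lies on a cycle, so $\kk_{ij}=\phi_{ij}/a_i$ is a weakly reversible realization.

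(iii) Take the union of the two graphs, halving the weights of all edges that leave a common vertex and adding the weights of coinciding edges.
\end{proof}

By (iii), any family of admissible sets covering $[m]$ can be turned into an admissible partition by repeatedly replacing two intersecting members with their union. We call this \df{merging} the family.

\section{Main results}
\label{sec:main}

By Lemma~\ref{lem:partition}, finding a weakly reversible realization of deficiency at most $k$ amounts to finding an admissible partition with at least $d-k$ blocks. The number $d$ can be arbitrarily large even when $k=0$. \autoref{alg} therefore first sets aside fundamental circuits until the remaining set $R$ has $\nu(R)\le2k$, and then searches over partitions of $R$. Some of the circuits set aside may be needed to make the parts of $R$ admissible, but we show that these can be identified without further search.

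\subsection{Algorithm for realizations of minimum deficiency}
\label{sec:alg}

The algorithm uses two subroutines. The first lists partitions into cyclic sets. In this lemma, parts may be empty.

\begin{lem}\label{lem:list}
Let $M$ be a cobasis of $Z\subseteq[m]$, let $(M_1,\ldots,M_t)$ be an ordered partition of $M$, and let $h\ge0$ be an integer. In time $2^h\poly(L,t)$ one can produce a list of at most $2^h$ ordered partitions of $Z$ that includes every partition $(U_1,\ldots,U_t)$ of $Z$ into cyclic sets with
\[
    U_p\cap M=M_p \ \text{ for all } p, \qquad \sum_p\nu(U_p)\ge\nu(Z)-h .
\]
\end{lem}
\begin{proof}
Start with $Q_p=\core((Z\setminus M)\cup M_p)$. Then $\nu(Q_p)=|M_p|$, so $\sum_p\nu(Q_p)=\nu(Z)$. If the $Q_p$ are pairwise disjoint, stop, and list them if they cover $Z$. Otherwise choose $i\in Q_p\cap Q_q$ with $p\ne q$ and branch: replace either $Q_p$ by $\core(Q_p\setminus\{i\})$, or $Q_q$ by $\core(Q_q\setminus\{i\})$. Since the sets are cyclic, either step lowers $\sum_p\nu(Q_p)$ by one. Cut the search off at depth $h$.

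Let $(U_p)$ be as in the statement. Initially $U_p\subseteq Q_p$ for all $p$. At each branching, $i$ is missing from $U_p$ or from $U_q$, so one branch preserves all these inclusions. Along it $\sum_p\nu(Q_p)\ge\nu(Z)-h$, so the $Q_p$ become disjoint within $h$ steps. As the $U_p$ cover $Z$, we then have $Q_p=U_p$.
\end{proof}

The second subroutine finds the pieces that a set needs in order to become admissible.

\begin{lem}\label{lem:closure}
Let $R$ and $B_e$ $(e\in I)$ be pairwise disjoint subsets of $[m]$ such that the sum $T(R)+\sum_{e\in I}T(B_e)$ is direct. For each non-empty $U\subseteq R$ one can compute in polynomial time a set $J(U)\subseteq I$ with the following property. If $U\cup\bigcup_{e\in J}B_e$ is admissible for some $J\subseteq I$, then $J(U)\subseteq J$, and
\[
    \cl U=U\cup\bigcup_{e\in J(U)}B_e
\]
is admissible.
\end{lem}
\begin{proof}
For $e\in I$ fix a projection $\pi_e$ of $\rr^n$ onto $T(B_e)$ that vanishes on the other summands. Start with $J_0=\emptyset$. As long as some $\pi_e$ with $e\in I\setminus J_0$ is non-zero on $S(U\cup\bigcup_{e'\in J_0}B_{e'})$, add the first such $e$ to $J_0$. Let $J(U)$ be the final set.

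Suppose $P=U\cup\bigcup_{e\in J}B_e$ is admissible. For $e\notin J$ the map $\pi_e$ vanishes on $T(P)=S(P)$. By induction, $J_0\subseteq J$ at every step, so $\cl U\subseteq P$.

Now let $\rho=\mathrm{Id}-\sum_{e\in I\setminus J(U)}\pi_e$. This map fixes $T(\cl U)$ pointwise, and by the stopping rule it also fixes $S(\cl U)$ pointwise. It annihilates $\ww_i$ for $i\in P\setminus\cl U$. Take a strongly connected graph witnessing that $P$ is admissible, and move each vertex $\yy_i$ to $\rho\yy_i$. The net direction vectors become $\rho\ww_i$, so Lemma~\ref{lem:elim} lets us remove the vertices of $P\setminus\cl U$ one at a time. We obtain a strongly connected graph on $\cl U$ with
\[
    \ww_i=\rho\ww_i=\sum_{j\in\cl U}\kk'_{ij}\,\rho(\yy_j-\yy_i)=\sum_{j\in\cl U}\kk'_{ij}(\yy_j-\yy_i)\qquad\text{for all } i\in\cl U. \qedhere
\]
\end{proof}

For an integer $k\ge0$ we next define a search tree $\mc T_k$. Its nodes are pairs $(X,F)$ of disjoint subsets of $N$, and its root is $(\emptyset,\emptyset)$. Putting $e$ in $F$ records the guess that $C_e$ is a block of the desired partition, and putting it in $X$ records the opposite guess. At a node, let
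\[
    Z=[m]\setminus\bigcup_{e\in F}C_e,\qquad I=N\setminus(X\cup F).
\]
Call $e\in I$ \df{available} if $C_e$ is admissible and contained in $Z$. Call it \df{free} if in addition $T(C_e)\cap T(Z\setminus C_e)=\{\vv 0\}$. If every $e\in I$ is free, the node is \df{terminal} and has no children. Otherwise, let $e$ be the least element of $I$ that is not free. The children are
\begin{itemize}
\item $(X\cup\{e\},F)$, provided $|X|<2k$;
\item $(X,F\cup\{e\})$, provided $e$ is available and $|F|<k$.
\end{itemize}
When an available element that is not free is added to $F$, equation \eqref{eq:nullity} shows that $\nu(Z)$ drops by at least two. Hence at every node
\begin{equation}\label{eq:drop}
    \nu(Z)\le d-2|F| .
\end{equation}

\begin{lem}\label{lem:terminal}
Let $(X,F)$ be terminal, and put $R=Z\setminus\bigcup_{e\in I}C_e$. The sets $C_e$, $e\in F\cup I$, are admissible and pairwise disjoint, and
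\[
    T(Z)=T(R)\oplus\bigoplus_{e\in I}T(C_e),\qquad \nu(R)\le|X|-|F| .
\]
If $P\subseteq Z$ is cyclic, then $P\cap R$ is cyclic and $P\setminus R$ is a union of sets $C_e$ with $e\in I$.
\end{lem}
\begin{proof}
All these sets are admissible by construction, and those with $e\in F$ are disjoint from one another and from $Z$. For $e\in I$ we have $K(Z)=\rr\vv c_e\oplus K(Z\setminus C_e)$. If $e'\in I\setminus\{e\}$, then $\vv c_{e'}\in K(Z)$ vanishes at $e$, so it lies in $K(Z\setminus C_e)$. Thus $C_e\cap C_{e'}=\emptyset$. The sum is direct because each $T(C_e)$ meets the sum of the other terms trivially. It follows that $K(Z)=K(R)\oplus\bigoplus_{e\in I}\rr\vv c_e$, which gives the last assertion. Finally, by \eqref{eq:drop},
\[
    \nu(R)=\nu(Z)-|I|\le(d-2|F|)-(d-|X|-|F|)=|X|-|F|. \qedhere
\]
\end{proof}

At a terminal node, $J(U)$ and $\cl U$ always refer to Lemma~\ref{lem:closure} with $B_e=C_e$, $e\in I$.

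\begin{algorithm}[ht]
\caption{(Minimum deficiency algorithm)}
\label{alg}
\begin{algorithmic}[1]
\REQUIRE The matrices $\mm Y_s$ and $\mm W$ of \eqref{eq:sys}.
\ENSURE A weakly reversible realization of minimum deficiency, or a report that there is none.
\STATE Test whether $\delta^*<\infty$ by Lemma~\ref{lem:LP}(ii). If not, report this and \textbf{exit}.
\FOR{$k=0,1,2,\ldots$}
  \FOR{each terminal node $(X,F)$ of $\mc T_k$}
    \STATE Choose a cobasis $M$ of $R$. Let $\Gamma$ be the directed graph with nodes $\emptyset$, $R$ and no arcs.
    \FOR{each of the $3^{\nu(R)}$ ordered partitions $(M_1,M_2,M_3)$ of $M$}
      \FOR{each partition $(A,U,B)$ of $R$ listed by Lemma~\ref{lem:list} with $h=k-|F|$}
        \STATE If $U\ne\emptyset$ and $\cl U$ is admissible, add to $\Gamma$ the arc $A\to A\cup U$, with weight $1-|J(U)|$.
      \ENDFOR
    \ENDFOR
    \IF{$\Gamma$ has a path from $\emptyset$ to $R$ of total weight at least $|X|-k$}\label{line:test}
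      \STATE Let $U_1,\ldots,U_t$ be the sets added along the path.
      \STATE Merge the family consisting of $\cl{U}_1,\ldots,\cl{U}_t$ and the $C_e$ with $e\in F\cup I$.\label{line:merge}
      \STATE Return the realization given by Lemma~\ref{lem:LP}(i) on the resulting blocks, and \textbf{exit}.
    \ENDIF
  \ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

If $R=\emptyset$, the path in line~\ref{line:test} is the empty path, of weight zero.

\begin{lem}\label{lem:sound}
If \autoref{alg} returns a realization in round $k$, then that realization is weakly reversible and has deficiency at most $k$.
\end{lem}
\begin{proof}
The sets $U_1,\ldots,U_t$ partition $R$, so the family in line~\ref{line:merge} consists of admissible sets and covers $[m]$. Form the bipartite graph on its members in which $\cl U_p$ is joined to $C_e$ whenever $e\in J(U_p)$. The blocks obtained by merging correspond to the connected components of this graph. A graph has at least as many components as nodes minus edges, so the number of blocks is at least
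\[
    |F|+|I|+t-\sum_p|J(U_p)|\ \ge\ (d-|X|)+(|X|-k)=d-k .
\]
Now apply Lemma~\ref{lem:partition}.
\end{proof}

\begin{lem}\label{lem:complete}
Let $k=\delta^*<\infty$ and let $\mc P$ be an optimal partition. Then there are a terminal node $(X,F)$ of $\mc T_k$ and a partition of $R$ into non-empty cyclic sets $U_1,\ldots,U_t$ such that
\begin{enumerate}
\item $\mc P$ consists of $\cl U_1,\ldots,\cl U_t$ and those $C_e$, $e\in F\cup I$, that are contained in no $\cl U_p$;
\item $\sum_p(1-|J(U_p)|)=|X|-k$;
\item $t\ge\nu(R)-(k-|F|)$.
\end{enumerate}
The test in line~\ref{line:test} succeeds at this node.
\end{lem}
\begin{proof}
Call $e\in N$ \emph{regular} if $C_e\in\mc P$. Every block is non-empty and cyclic, so it meets $N$, and
\[
    \sum_{P\in\mc P}(|P\cap N|-1)=d-|\mc P|=k .
\]
A block that meets $N$ only in $e$ equals $C_e$. The elements that are not regular therefore lie in blocks with $|P\cap N|\ge2$, and there are at most $2k$ of them.

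Descend from the root, adding the branching element to $F$ if it is regular and to $X$ otherwise. The limit on $|X|$ never obstructs this. A regular element of $I$ is available, since its circuit is a block different from those already removed. After $f$ regular elements have been added to $F$, the set $Z$ is a union of $d-k-f$ blocks, each supporting a non-zero kernel vector. The argument for \eqref{eq:drop} then gives $d-k-f\le\nu(Z)\le d-2f$, that is, $f\le k$. So the limit on $|F|$ does not obstruct the descent either, and it ends at a terminal node.

The blocks other than the $C_e$, $e\in F$, partition $Z$. Let $P_1,\ldots,P_t$ be those that meet $R$, and put $U_p=P_p\cap R$. By Lemma~\ref{lem:terminal}, $U_p$ is cyclic and $P_p\setminus U_p$ is a union of sets $C_e$, $e\in I$. By Lemma~\ref{lem:closure}, $\cl U_p$ is an admissible subset of $P_p$. If it were a proper subset, we could split $P_p$ into $\cl U_p$ and one or more admissible sets $C_e$, contrary to optimality. Thus $P_p=\cl U_p$. For the same reason, each block in $Z$ that misses $R$ is a single $C_e$. This proves (i). The sets $J(U_p)$ are pairwise disjoint, so counting blocks gives
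\[
    d-k=|F|+|I|+t-\sum_p|J(U_p)|,
\]
which is (ii). In particular $t\ge|X|-k$, and (iii) follows from $|X|\ge\nu(R)+|F|$.

For each $p$, the sets $A=U_1\cup\cdots\cup U_{p-1}$, $U=U_p$ and $B=U_{p+1}\cup\cdots\cup U_t$ are cyclic, and $\nu(A)+\nu(U)+\nu(B)\ge t$. By (iii), Lemma~\ref{lem:list} lists $(A,U,B)$, so $A\to A\cup U$ is an arc of $\Gamma$. These arcs form a path from $\emptyset$ to $R$, whose weight is $|X|-k$ by (ii).
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
If the system \eqref{eq:sys} has no weakly reversible realization, \autoref{alg} reports this in polynomial time. Otherwise it returns a weakly reversible realization of the minimum deficiency $\delta^*$ in time $26^{\delta^*}\poly(L)$. For any $k\ge0$, stopping it after round $k$ decides whether $\delta^*\le k$ in time $26^k\poly(L)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:sound}, nothing is returned in a round $k<\delta^*$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, a realization of deficiency $\delta^*$ is returned in round $\delta^*$.

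Consider the cost of round $k$. The tree $\mc T_k$ has depth at most $3k$, so it can be built in time $8^k\poly(L)$. A terminal node with $|F|=f$ is described by a word recording the successive choices, with $f$ letters $\mathsf F$ and at most $2k$ letters $\mathsf X$. No such word is a prefix of another. Padding the words with letters $\mathsf X$ to length $2k+f$ is therefore injective, and there are at most $\binom{2k+f}{f}$ such nodes. At each of them $\nu(R)\le2k-f$, so the inner loops cost $3^{2k-f}2^{k-f}\poly(L)$. The graph $\Gamma$ has at most $3^{2k-f}2^{k-f}$ arcs and is acyclic, so a path of maximum weight is found within the same bound by dynamic programming. Finally,
\[
    \sum_{f=0}^k\binom{2k+f}{f}3^{2k-f}2^{k-f}\le18^k\Big(1-\frac16\Big)^{-(2k+1)}=\frac65\,(25.92)^k .
\]
Summing over the rounds completes the proof.
\end{proof}

\begin{ex}
Consider the system
\[
    \frac{dx_1}{dt}=x_2-x_1^2x_2^2,\qquad \frac{dx_2}{dt}=x_1-x_1x_2^3,
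\]
for which
\[
    \mm Y_s=\begin{pmatrix}0&2&1&1\\1&2&0&3\end{pmatrix},\qquad
    \mm W=\begin{pmatrix}1&-1&0&0\\0&0&1&-1\end{pmatrix}.
\]
Take $N=\{2,4\}$, so that $C_2=\{1,2\}$ and $C_4=\{3,4\}$. The element $4$ is free. The set $C_2$ is not admissible, because $\yy_2-\yy_1$ is not parallel to $\ww_1$. Thus $\mc T_0$ has no terminal node, while $\mc T_1$ has the terminal node $(\{2\},\emptyset)$, with $R=\{1,2\}$. Since $\pi_4(\yy_2-\yy_1)=(0,1)^\top\neq\vv 0$, we get $J(R)=\{4\}$ and $\cl R=\{1,2,3,4\}$. This set is admissible, with $\kk_{13}=\kk_{24}=2/3$ and $\kk_{14}=\kk_{23}=\kk_{31}=\kk_{32}=\kk_{41}=\kk_{42}=1/3$. Hence $\delta^*=1$. The circuit $C_4$ is admissible on its own, but it has to be absorbed by $R$.
\end{ex}

\subsection{The number of optimal partitions}
\label{sec:count}

By Lemma~\ref{lem:partition}, a weakly reversible realization of deficiency $\delta^*$ has vertex set $\{\yy_1,\ldots,\yy_m\}$, and its components form an optimal partition. When $\delta^*=0$ this partition is unique~\cite{CJYunique}. In general, the number of possibilities is bounded independently of $m$ and $n$.

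\begin{thm}\label{thm:count}
Let $k\ge1$. A system with $\delta^*=k$ has at most $(87k)^k$ optimal partitions, and there is a system with $\delta^*=k$ that has $(k+1)!$ of them.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:complete}, an optimal partition is determined by one of at most $8^k$ terminal nodes and a partition $\{U_1,\ldots,U_t\}$ of $R$ into non-empty cyclic sets with $t\ge\nu(R)-k$. Let $M$ be a cobasis of $R$, so $|M|\le2k$. The $t$ sets $U_p\cap M$ are non-empty, so they are the components of a forest on $M$ with $|M|-t\le k$ edges. There are at most $2k^2$ possible edges, so the number of such forests is at most
\[
    \sum_{j=0}^k\frac{(2k^2)^j}{j!}\le(2k)^k\sum_{j=0}^k\frac{k^j}{j!}\le(2k)^k\exp(k).
\]
By Lemma~\ref{lem:list}, each partition of $M$ extends in at most $2^k$ ways. The product of the three bounds is $(32k)^k\exp(k)\le(87k)^k$.

For the second claim consider
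\[
    \frac{dx}{dt}=1+x+\cdots+x^k-x^{k+1}-\cdots-x^{2k+1},
\]
where $d=2k+1$. Every admissible set contains a positive and a negative term, and every pair of such terms is admissible. The optimal partitions are therefore the $(k+1)!$ matchings of positive with negative terms, and $\delta^*=k$.
\end{proof}

Since $(k+1)!\ge(k/3)^k$, the upper bound is sharp apart from the constant $87$.

\subsection{Lower bounds}
\label{sec:hard}

We use three results from complexity theory.
\begin{itemize}
\item It is NP-complete to decide whether the edges of a simple cubic graph can be partitioned into three perfect matchings. The reduction of Holyer~\cite{Holyer} turns a 3-CNF formula with $c$ clauses into a cubic graph with $O(c)$ vertices.
\item The Exponential Time Hypothesis asserts that, for some $\varepsilon>0$, 3-SAT with $v$ variables cannot be solved in time $O(2^{\varepsilon v})$. It implies that 3-SAT with $c$ clauses cannot be solved in time $2^{o(c)}$~\cite{IPZ}.
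\item Given an integer $r$ and a list of arcs of a circle, it is NP-complete to decide whether the list can be split into $r$ families of pairwise disjoint arcs~\cite{GJMP}.
\end{itemize}
The third result enters through a covering problem for arcs; a related one was shown to be NP-complete in~\cite{Bonuccelli}.

\begin{thm}\label{thm:hard}
Given a system \eqref{eq:sys} and an integer $k$, it is NP-complete to decide whether $\delta^*\le k$. This remains true
\begin{enumerate}
\item for systems of degree two, and
\item for systems in two variables.
\end{enumerate}
Under the Exponential Time Hypothesis, no algorithm computes $\delta^*$ in time $2^{o(\delta^*)}\poly(L)$, even for systems of degree two with $\delta^*<\infty$.
\end{thm}
\begin{proof}
An admissible partition is a certificate that can be checked by Lemma~\ref{lem:LP}(i), so the problem is in NP.

(i) Let $H$ be a simple cubic graph on $[n]$, with $m=3n/2$ edges. Let $\yy_i\in\{0,1\}^n$ be the indicator vector of the $i$th edge, and put
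\[
    \vv z=\tfrac2n(1,\ldots,1)^\top,\qquad \ww_i=\vv z-\yy_i .
\]
A set $U$ is admissible if and only if $\vv z=\sum_{i\in U}\lambda_i\yy_i$ for some $\lambda_i>0$ with sum $1$. Indeed, necessity follows from the positive relation in Lemma~\ref{lem:strong}. For sufficiency, take the complete graph on $U$ with $\kk_{ij}=\lambda_j$.

Equal coefficients show that $[m]$ is admissible, so $\delta^*\le m$, and that every perfect matching is admissible. Conversely, the edges of an admissible set cover all vertices of $H$. As $H$ is cubic, an admissible partition has at most three blocks, and if it has three, they are perfect matchings. Hence $\delta^*\le d-3$ exactly when $H$ splits into three perfect matchings. This proves (i). Starting from a formula with $c$ clauses we obtain $\delta^*\le m=O(c)$, which proves the last assertion of the theorem.

(ii) Start from an instance of the problem on arcs. Since only the cyclic order of the endpoints matters, we may take the arcs to be proper non-empty subsets
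\[
    A_i=\{s_i,s_i+1,\ldots,t_i-1\}\subset\zz/q\zz,\qquad s_i\ne t_i\in\{0,\ldots,q-1\},
\]
with $q$ and $r$ linear in the number of arcs. If a point lies in more than $r$ arcs, the answer is no. Otherwise add one-point arcs until every point lies in exactly $r$ arcs. This does not change the answer, and the question becomes whether the list splits into $r$ \emph{tilings}, that is, partitions of $\zz/q\zz$.

Suppose two arcs $A$ and $A'$ are complementary. If they lie in different tilings, those two tilings can be replaced by $\{A,A'\}$ and the tiling formed by their remaining arcs. So we may delete $A$ and $A'$ and lower $r$ by one. After repeating this, either $r=0$ and the answer is yes, or every tiling has at least three arcs. Assume the latter, and let $m$ be the number of arcs left.

Put $\vv p(a)=(a,a^2)^\top$, and for $i\in[m]$ define
\[
    a_i=(m+2)s_i+i,\qquad b_i=(m+2)t_i+m+1,\qquad \yy_i=\vv p(a_i),\qquad \ww_i=\vv p(b_i)-\vv p(a_i).
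\]
The $a_i$ are distinct and differ from all the $b_j$. We regard these numbers as points of the circle $\rr/(m+2)q\zz$. Their images under $\vv p$ are in strictly convex position, in the same cyclic order. Thus for $j\neq i$ the point $\yy_j$ lies strictly on one or the other side of the line $\yy_i+\rr\ww_i$, according as $a_j$ belongs to the cyclic interval $(a_i,b_i)$ or to $(b_i,a_i)$.

Let $U$ be admissible and $i\in U$. Since $\ww_i$ is a non-zero, non-negative combination of the vectors $\yy_j-\yy_i$ with $j\in U$, there are such points $\yy_j$ on both sides of the line. In particular $a_j\in(a_i,b_i)$ for some $j\in U$. Iterating the step $i\mapsto j$ produces a cycle that goes around the circle at least once, so the intervals $[a_i,b_i)$, $i\in U$, cover the circle. The point $(m+2)s+m+1$ lies in $[a_i,b_i)$ exactly when $s\in A_i$. Hence the arcs $A_i$, $i\in U$, cover $\zz/q\zz$. It follows that an admissible partition has at most $r$ blocks, and if it has $r$, they are tilings.

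Conversely, consider a tiling, and let $A_h$ and $A_j$ be the arcs that precede and follow $A_i$ in it. Since the tiling has at least three arcs and $s_j=t_i$, the points $a_i,a_j,b_i,a_h$ occur in this cyclic order. The segment from $\yy_i$ to $\yy_i+\ww_i$ therefore crosses the segment from $\yy_j$ to $\yy_h$ in its interior, so $\ww_i$ is a positive combination of $\yy_j-\yy_i$ and $\yy_h-\yy_i$. The resulting graph is a cycle with edges in both directions, and the tiling is admissible. Thus $\delta^*\le d-r$ exactly when the list splits into $r$ tilings.
\end{proof}

\begin{rmk}
Neither the degree in (i) nor the number of variables in (ii) can be lowered unless $\mathrm P=\mathrm{NP}$. In degree at most one the exponents are affinely independent, so $\delta^*\in\{0,\infty\}$ and Lemma~\ref{lem:LP}(ii) applies.

In one variable, a set is admissible exactly when its lowest term is positive and its highest term is negative. Suppose $[m]$ has this property; otherwise $\delta^*=\infty$. Take a maximum matching of positive terms with negative terms of higher degree. No admissible partition has more blocks than this matching has pairs. By an exchange we may assume that the lowest and highest terms of the system are matched. Adding the unmatched positive terms to the pair of the highest term, and the unmatched negative terms to the pair of the lowest, gives an optimal partition.
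\end{rmk}

\subsection{Realizations with independent components}
\label{sec:indep}

For weakly reversible graphs, the Deficiency One Theorem~\cite{Feinberg95} states that if the components are independent and each $\delta_p\le1$, then every invariant polyhedron $(\xx_0+S)\cap\rr_>^n$ with $\xx_0\in\rr_>^n$ contains exactly one steady state. These hypotheses allow arbitrarily large total deficiency. Nevertheless, they can be searched for in polynomial time.

\begin{thm}\label{thm:indep}
In polynomial time one can decide whether \eqref{eq:sys} has a weakly reversible realization with independent components. If it has, then among the partitions induced by such realizations there is one, $\mc P_0$, that refines all the others, and it can be computed in polynomial time. The system has a weakly reversible realization satisfying the hypotheses of the Deficiency One Theorem if and only if $\mc P_0$ exists and $\nu(P)\le2$ for all $P\in\mc P_0$.
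\end{thm}
\begin{proof}
Call $A\subseteq[m]$ a \emph{separator} if $T(A)\cap T([m]\setminus A)=\{\vv 0\}$, or equivalently $\ker\mm W=K(A)\oplus K([m]\setminus A)$. This holds exactly when no $C_e$ meets both $A$ and its complement. Indeed, the $\vv c_e$ span $\ker\mm W$, and if $A$ is a separator, then the part of $\vv c_e$ on the side not containing $e$ is a kernel vector that vanishes on $N$. Let $B_1,\ldots,B_r$ be the finest partition of $[m]$ in which each $C_e$ lies within a block. The separators are the unions of these blocks, and the sum of the $T(B_a)$ is direct. By Lemma~\ref{lem:partition}, we are looking for admissible partitions into separators.

For each $a$, compute $\cl B_a$ by Lemma~\ref{lem:closure}, taking $U=R=B_a$ and the other blocks as the sets $B_e$. If an admissible separator $P$ contains $B_a$, then $\cl B_a$ is admissible and contained in $P$. So if some $\cl B_a$ is not admissible, there is no partition of the required kind. Otherwise, merging the sets $\cl B_a$ gives an admissible partition $\mc P_0$ into separators, and it refines every other one.

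The realization on $\mc P_0$ has component deficiencies $\nu(P)-1$. In any other weakly reversible realization with independent components, the component containing $P$ has deficiency at least $\nu(P)-1$, by Lemma~\ref{lem:partition} and the monotonicity of $\nu$. This proves the last claim.
\end{proof}

\subsection{Extension to unspecified coefficients and linear conjugacy}
\label{sec:ext}

Replacing each $\ww_i$ by $\alpha_i\ww_i$ with $\alpha_i>0$ does not change which sets are admissible, since the weights $\kk_{ij}$ can be replaced by $\alpha_i\kk_{ij}$. This was observed for deficiency zero in~\cite{CJY}. It shows that all our results apply when the $\ww_i$ are known only up to positive factors.

The program of~\cite{JSS} also allows a \df{linear conjugacy}, that is, a change of variables $\xx\mapsto\mm D\xx$ with $\mm D$ a positive diagonal matrix. Up to positive factors, this replaces $\ww_i$ by $\mm D\ww_i$ and keeps the exponents. The choice of $\mm D$ couples the blocks, so the proof of \autoref{thm:main} does not carry over. We obtain a weaker bound, which is still polynomial for each fixed deficiency.

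\begin{thm}\label{thm:conj}
Given $k\ge0$, in time $m^{2k}\poly(L)$ one can list all partitions of $[m]$ into exactly $d-k$ blocks that are admissible after some linear conjugacy, each with a conjugacy and a weakly reversible realization of deficiency $k$. The same holds with $\mm D$ fixed to be the identity.
\end{thm}
\begin{proof}
Since $\ker\mm D\mm W=\ker\mm W$, the blocks of such a partition are cyclic. Their intersections with $N$ are the components of a forest on $N$ with $k$ edges, which leaves at most $\binom d2^k$ possibilities. Lemma~\ref{lem:list} with $h=k$ then gives at most $2^k\binom d2^k\le m^{2k}$ candidates.

Fix a candidate. Consider the pairs $(\mm D,\vv\kk)$ in which the diagonal entries of $\mm D$ are at least $1$, the weights $\vv\kk\ge\vv 0$ vanish between different blocks, and $\mm D\ww_i=\sum_j\kk_{ij}(\yy_j-\yy_i)$ for all $i$. The normalization of $\mm D$ loses nothing, because the equations are homogeneous. These pairs form a polyhedron. If it is non-empty, find a point at which $\vv\kk$ has maximal support, as in Lemma~\ref{lem:LP}(i), and accept the candidate if the resulting graph is strongly connected on every block. For the last claim, add the constraint $\mm D=\mathrm{Id}$.
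\end{proof}

\end{document}
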